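# Conveying Value One Threshold at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender sorts qualities into intervals and tells a receiver, whose prior may differ from hers, which interval contains her object. Onuchic and Ray characterize her optimal choices by means of a lower convex envelope. We give a short, self-contained proof of their theorem under its original hypotheses, which allow the sender's weights to be signed, singular or atomic. The proof treats the object as a bundle of bets, one for each quality threshold, and adds up the prices of these bets in two orders.

## 1. Introduction

A sender has an object to sell and has yet to learn its quality. She divides the possible qualities into intervals, some of which may be single points, and promises to report the interval that applies. A receiver then pays the conditional mean of quality under his own prior. Which division is best for the sender, if she weights qualities differently?

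Onuchic and Ray (2021, Theorem 1) answer this question. Plot the sender's cumulative weight against the receiver's quantiles, and replace the curve by a chord over each pooled interval. An optimal division exists, and a division is optimal exactly when the modified curve is the lower convex envelope of the original one.

Our proof starts from an interpretation of the modified curve. An object of quality $y\in[\underline a,\bar a]$ is worth

$$
y=\underline a+\int_{\underline a}^{\bar a}\mathbf 1\{y\ge t\}\,dt. \tag{1}
$$

Up to a constant, it is a bundle of bets, where bet $t$ pays one dollar if quality is at least $t$. One minus the height of the modified curve turns out to be the sender's revenue from the corresponding bet. This single identity gives both the formula for her total revenue and the continuity needed for the "only if" assertion. It remains to find one division that is best for every bet, and this is done by sliding a line until it touches the curve.

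The plan of optimizing the curve pointwise is that of Onuchic and Ray. The simplification is that we never integrate against the modified curve. We therefore need not bound its variation, identify the measure it generates, or integrate by parts. Nor do we need the derivatives, majorization inequalities or extreme points found in other treatments of ironing. We use only Fubini's theorem, bounded convergence, the continuity of a convex function on an open interval, and the fact that a lower semicontinuous function on a compact interval has a minimum.

Section 2 sets out the model and derives the theorem from two observations. Section 3 comments on jumps, and Section 4 compares the argument with earlier work. The two observations are proved in Section 5.

## 2. Model

The hypotheses are those of Onuchic and Ray. Qualities lie in $[\underline a,\bar a]$, and all integrals are over this interval. The receiver's prior $R$ is continuous and strictly increasing, with $R(\underline a)=0$ and $R(\bar a)=1$.

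The sender's weights are described by a function $S$ of bounded variation that is left-continuous, jumps only upward, and has $S(\bar a)=1$. It need not be monotone or nonnegative. Its Stieltjes measure $dS$ is the finite signed measure that gives $[t,\bar a]$ the mass $1-S(t)$.

The sender chooses an open set $\mathcal P\subset(\underline a,\bar a)$. Each of its countably many components $(p,p')$ yields a *pool* $[p,p')$. A quality that belongs to no pool is *separated*. The *categories* are the pools and the separated singletons. When quality is $x$, the receiver learns its category and pays

$$
A(x)=\begin{cases}\mathbb E_R\big[\,y\mid y\in[p,p')\,\big]&\text{if $x$ is in the pool $[p,p')$,}\\ x&\text{if $x$ is separated.}\end{cases}
$$

The categories are the level sets of $A$, so we call $A$ itself a *categorization*. The sender's problem is to maximize

$$
V(A)=\int A(x)\,dS(x)
$$

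over all categorizations.

### 2.1. Optimal Categorization

The *weighting* of a categorization $A$ is $\Psi(t,A)=S(t)$ if $t$ is separated. If $t$ is in the pool $[p,p')$, it is

$$
\Psi(t,A)=(1-\theta)S(p)+\theta S(p'),\qquad\text{where }\ \theta=\frac{R(t)-R(p)}{R(p')-R(p)}. \tag{2}
$$

In particular, $\Psi(\underline a,A)=S(\underline a)$ for every $A$. The first observation comes from recognizing $1-\Psi(t,A)$ as the revenue from bet $t$.

**Observation 1.** *For every categorization $A$, the function $\Psi(\cdot,A)$ is left-continuous, and*

$$
V(A)=\underline a\,[1-S(\underline a)]+\int[1-\Psi(t,A)]\,dt. \tag{3}
$$

Now let $H=S\circ R^{-1}$. This function is bounded on $[0,1]$. It is also lower semicontinuous, because it is left-continuous and jumps only upward. Its *lower convex envelope* is

$$
\breve H(z)=\inf\{y:(z,y)\in\operatorname{Co}(\operatorname{Graph}H)\},
$$

where $\operatorname{Co}$ denotes the convex hull. Directly from this definition, $\breve H$ is finite and convex, $\breve H\le H$ with equality at $0$ and $1$, and every affine function below $H$ is also below $\breve H$. The proof of the next observation shows in passing that the infimum is attained.

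**Observation 2.** (i) *For every categorization $A$ and every $t$, we have $\Psi(t,A)\ge\breve H(R(t))$.*

(ii) *The set $\mathcal P^\circ=\{t:S(t)>\breve H(R(t))\}$ is an open subset of $(\underline a,\bar a)$. Its categorization $A^\circ$ satisfies $\Psi(t,A^\circ)=\breve H(R(t))$ for every $t$.*

By (3), any categorization $A$ satisfies

$$
V(A^\circ)-V(A)=\int\big[\Psi(t,A)-\Psi(t,A^\circ)\big]\,dt.
$$

The integrand is nonnegative by Observation 2, so $A^\circ$ is optimal. The integrand is also left-continuous and vanishes at $\underline a$. If it is positive at some point, it is therefore positive on an interval to the left of that point. Hence $A$ is optimal exactly when the integrand vanishes everywhere. This proves:

**Theorem 1** (Onuchic and Ray). *The sender's problem has a solution. Its solutions are precisely the categorizations $A$ for which*

$$
\Psi(R^{-1}(z),A)=\breve H(z)\quad\text{for every }z\in[0,1].
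$$

## 3. Remarks on Jumps

Jumps of $S$ require no separate case in the proof. Their direction plays no role in Observation 1 or Observation 2(i), and enters Observation 2(ii) only through lower semicontinuity.

As long as pools are closed on the left, however, a downward jump can destroy existence. Let $R$ be uniform on $[0,1]$. Let $S(x)=2x$ for $x\le\frac12$, and $S(x)=2x-1$ for $x>\frac12$. Then $\breve H(z)=\max\{0,2z-1\}$, so (3) and Observation 2(i) give $V\le\frac34$. For $c>\frac12$, pooling $[0,c)$ and separating the rest earns $1-c/2$. The supremum is therefore $\frac34$.

Yet $\Psi(\frac12,A)>0=\breve H(\frac12)$ for every $A$. Indeed, $\Psi(\frac12,A)$ is either $S(\frac12)=1$, or an average of $S(p)\ge0$ and $S(p')>0$ with positive weight on the latter. By left-continuity, $V(A)<\frac34$.

## 4. Bibliographical Notes

The closest argument is the original one. The model, the theorem, the weighting $\Psi$ and the idea of minimizing it pointwise all belong to Onuchic and Ray (2021). So do the value formula (3), up to its additive constant, and the content of Observation 2. Our one-line proof of Observation 2(i) is theirs. The comparison that follows concerns their arXiv text; we have not examined the proof in the journal version (Onuchic and Ray 2023). Rayo (2013) had earlier studied optimal monotone signals in a closely related model.

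Onuchic and Ray reach the value formula by showing that $\int A\,dS=\int x\,d\Psi$ and then integrating by parts. To carry this out in full, one must show that $\Psi$ has bounded variation, and that $d\Psi$ agrees with $dS$ on the separated set, which may be a Cantor-type set carrying singular mass. Their computation appeals to continuity of $\Psi$, which can fail when $S$ jumps. A further argument, left implicit there, is needed to pass from equality almost everywhere to equality everywhere. The two integrals in (4) below replace all of these steps. They also justify attainment of the envelope by an informal description of its shape, whereas we prove it.

Convex envelopes have been used to locate pools since Myerson (1981). Adapting his method to this problem involves differentiating the envelope, integrating by parts against the monotone function $A$, and applying a rearrangement inequality. Necessity then requires the equality cases of two inequalities. Kleiner, Moldovanu and Strack (2021) treat ironing through the extreme points of majorization sets, and their 2026 paper simplifies the proofs of the extreme-point characterizations. Bergemann, Heumann and Morris (2026) apply that framework to information and mechanism design in quantile space. These papers optimize over larger feasible sets than ours, and Theorem 1 does not require their machinery.

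The devices we use are familiar. Equation (1) is the layer-cake formula. Hartline and Lucier (2010, Section 3.1) use the fact that redrawing a type within an interval replaces a cumulative curve by its chord. Our function $B$ below is the tail probability of such a redraw. It is classical that an envelope is affine between its contact points; see Franců, Kerman and Sinnamon (2016) for continuous functions. Sliding a line until it touches a graph is also standard. We use it because it accommodates jumps with no analysis of the envelope's limits at $0$ and $1$.

## 5. Proofs

*Proof of Observation 1.* Let $B(t,x)$ be the receiver's probability that quality is at least $t$, once he is told the category of $x$. This is the price he would pay for bet $t$. It equals $\mathbf 1\{x\ge t\}$ if $x$ is separated, and $\mathbb P_R\big(y\ge t\mid y\in[p,p')\big)$ if $x$ is in the pool $[p,p')$. Thus $B$ takes values in $[0,1]$ and is left-continuous in $t$. It is jointly Borel, since there are only countably many pools. We claim that, for every $x$ and every $t$,

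$$
\int B(t,x)\,dt=A(x)-\underline a
\qquad\text{and}\qquad
\int B(t,x)\,dS(x)=1-\Psi(t,A). \tag{4}
$$

The first identity is the posterior expectation of (1). For the second, note that $B(t,\cdot)$ is $0$ on the categories below that of $t$, and $1$ on those above it. So, with $\theta$ as in (2),

$$
B(t,x)=\begin{cases}\mathbf 1\{x\ge t\}&\text{if $t$ is separated,}\\ (1-\theta)\,\mathbf 1\{x\ge p\}+\theta\,\mathbf 1\{x\ge p'\}&\text{if $t$ is in the pool $[p,p')$.}\end{cases}
$$

In both cases, integrating against $dS$ gives $1-\Psi(t,A)$.

Fubini's theorem applied to (4) now gives (3). Bounded convergence in the second identity gives the left-continuity of $\Psi(\cdot,A)$. Both apply because $B$ is bounded and $dS$ is a difference of two finite measures. ∎

*Proof of Observation 2.* Part (i). The point $(R(t),\Psi(t,A))$ lies on the graph of $H$ or, by (2), on one of its chords. It therefore belongs to $\operatorname{Co}(\operatorname{Graph}H)$.

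Part (ii). The function $H-\breve H$ vanishes at $0$ and $1$. It is lower semicontinuous on $(0,1)$, where the convex function $\breve H$ is continuous. Hence $\mathcal P^\circ$ is an open subset of $(\underline a,\bar a)$. A separated $t$ lies outside $\mathcal P^\circ$, so $\Psi(t,A^\circ)=S(t)=\breve H(R(t))$.

Now take a pool $[p,p')$, and put $w=R(p)$ and $w'=R(p')$. Then $H=\breve H$ at $w$ and $w'$, while $H>\breve H$ on $(w,w')$. Let $\ell$ be the affine function that agrees with $H$ at $w$ and $w'$. On the pool, $\Psi(t,A^\circ)=\ell(R(t))$, so by part (i) it suffices to show that $\ell\le\breve H$.

By lower semicontinuity, $H-\ell$ attains its minimum $m$ over $[0,1]$ at some point $u$. The affine function $\ell+m$ lies below $H$, so

$$
\ell+m\le\breve H\le H,\qquad\text{with equality throughout at }u.
$$

In particular, $u\notin(w,w')$. The convex function $\breve H-\ell$ vanishes at $w$ and $w'$, so it is nonnegative outside $(w,w')$. Therefore $m=\breve H(u)-\ell(u)\ge0$, and $\ell\le\breve H$. ∎
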